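\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hz}{\mathrm{HZ}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Symplectic capacities of disc cotangent bundles\\ of flat tori without billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Benedetti, Bimmermann and Zehmisch computed normalized capacities of the disc cotangent bundles of flat, reversible Finsler tori. We give a short proof of their theorem that uses only the definitions, calculus and elementary convexity. The main step is a period estimate for convex Lipschitz Hamiltonians, which replaces the theory of Minkowski billiards.
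\end{abstract}

\section{Introduction}

A normalized symplectic capacity assigns a number $c(M,\omega)\in[0,\infty]$ to each symplectic manifold of dimension $2n$, subject to three rules.
\begin{description}
\item[Embedding] $c(M_1,\omega_1)\leq c(M_2,\omega_2)$ whenever $M_1$ embeds symplectically in $M_2$.
\item[Scaling] $c(M,\lambda\omega)=\lambda c(M,\omega)$ for all $\lambda>0$.
\item[Normalization] The ball $B_r=\{|z|<r\}$ and the cylinder $Z_r=\{|z_1|<r\}$ in the standard space $(\C^n,\omega_0)$ both have capacity $\pi r^2$.
\end{description}
One example is the Hofer--Zehnder capacity \cite[Ch.\ 3]{HZ}, of which we only need the definition. Call a smooth function $H\colon M\to[0,\infty)$ \emph{admissible} if it vanishes on a non-empty open set, equals its maximum outside a compact set, and all its non-constant periodic orbits have period greater than $1$. Then
\[
c_\hz(M,\omega):=\sup\{\max H\mid H\text{ is admissible}\}.
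\]

Let $f$ be a norm on $\R^n$ and $f^*$ the dual norm on $(\R^n)^*$, with open unit balls $K$ and $K^*$. The flat, reversible Finsler norms on $\T^n=\R^n/\Z^n$ are those of the form $F(q,v)=f(v)$. We make no smoothness assumption on $f$. The disc cotangent bundle of $F$ is
\[
D^*_F\T^n=\T^n\times K^*,\qquad \omega_\can=\sum_{j=1}^n\dd p_j\wedge\dd q_j,
\]
and the systole $\sys(F)$ is the least length of a non-contractible closed geodesic or, equivalently, of a non-contractible loop. Our purpose is to give a simple proof of the following result.

\begin{theorem}[Benedetti--Bimmermann--Zehmisch \cite{BBZ}]\label{main}
Every flat, reversible Finsler norm $F$ on $\T^n$ and every normalized capacity $c$ satisfy
\[
c(D^*_F\T^n,\omega_\can)\leq 2\,\sys(F).
\]
Equality holds in each of the following cases:
\begin{enumerate}
\item $F\geq G$ and $\sys(F)=\sys(G)$ for the norm $G$ of some flat Riemannian metric;
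\item $c\geq c_\hz$.
\end{enumerate}
\end{theorem}

The proof in \cite{BBZ} imports one result for each equality case. The first is a ball embedding of Ostrover and Schlenk. The second, which carries most of the weight, is the identity $c_\hz(K\times K^*)=4$ of Artstein-Avidan, Karasev and Ostrover \cite[Theorem 1.7]{AKO}. Their argument has three stages. The capacity of a convex body with non-smooth boundary is expressed through generalized closed characteristics \cite{HZ,AO}. On a Lagrangian product, these are identified with bouncing or gliding Minkowski billiard trajectories \cite{AO}. Finally, the length of such trajectories is bounded from below \cite{AKO}. Akopyan, Balitskiy, Karasev and Sharipova \cite{ABKS} shortened the last stage. They extend the Bezdek--Bezdek description of shortest billiard trajectories to normed spaces, and then use the classical fact that a closed curve of length $L$ lies in a ball of radius $L/4$.

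The work \cite{ABKS} is the closest to ours, and we borrow from it the use of this classical fact. Our contribution is Lemma \ref{period}, where the fact is inserted directly into the action integral of a smooth periodic orbit. This shows that a mollification of $\max\{f(q),f^*(p)\}$ has no closed orbit of period less than $8E$ on the energy level $E$. Admissible Hamiltonians with maximum close to $\int_0^18E\,\dd E=4$ can then be written down. Generalized characteristics, billiards and the Bezdek--Bezdek theorem drop out, and no variational problem has to be solved.

The other ingredients are known, and we include their short proofs so that nothing has to be quoted. The upper bound and the inclusion \eqref{incl} follow \cite{BBZ}. In Case 1 we use the explicit embedding of Bro\'ci\'c \cite[Lemma 3.7]{Bro}, which is also mentioned in \cite{BBZ}.

\begin{Remark}
According to a recent preprint of OpenAI \cite{OAI}, even the Gromov width of $K\times K^*$ equals $4$. By \eqref{incl}, this gives equality in Theorem \ref{main} for all $F$ and $c$. That statement implies the symmetric Mahler conjecture, and it is neither used nor reproved here.
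\end{Remark}

\section{Proof of Theorem \ref{main}}

By the triangle inequality, a loop in the homotopy class $v\in\Z^n$ has length at least $f(v)$, and the straight loop attains this value. Hence $\sys(F)$ is the minimum of $f$ on $\Z^n\setminus\{0\}$. Replacing $f$ by $\lambda f$ turns $K^*$ into $\lambda K^*$, and so multiplies both the systole and the capacity by $\lambda$. Rescaling $F$, and also $G$ in Case 1, we may therefore assume that
\begin{equation}\label{norm}
\sys(F)=\min_{v\in\Z^n\setminus\{0\}}f(v)=2.
\end{equation}
The capacity is then to be compared with $4$. We fix $R>0$ with $\pi R^2=4$.

\subsection{Upper bound}

A vector $u_1$ attaining the minimum in \eqref{norm} is primitive, so it extends to a basis $u_1,\ldots,u_n$ of $\Z^n$. Define coordinates $\theta_j\in\R/\Z$ and $I_j\in\R$ on $T^*\T^n$ by $q=\sum_j\theta_ju_j$ and $I_j=p\cdot u_j$. Then $\omega_\can=\sum_j\dd I_j\wedge\dd\theta_j$, and $|I_j|<f(u_j)$ on $D^*_F\T^n$. Thus the polar coordinates
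\[
z_j=\sqrt{\frac{I_j+f(u_j)}{\pi}}\;e^{2\pi i\theta_j},\qquad j=1,\ldots,n,
\]
embed $D^*_F\T^n$ symplectically in $\C^n$. Since $\pi|z_1|^2<2f(u_1)=4$, the image lies in $Z_R$, and $c(D^*_F\T^n,\omega_\can)\leq4$.

\subsection{Lower bound}

Two points of $K$ differ by a vector of norm less than $2$. By \eqref{norm}, the set $K$ projects injectively to $\T^n$, and we obtain an open symplectic inclusion
\begin{equation}\label{incl}
K\times K^*\subset D^*_F\T^n.
\end{equation}

\subsubsection*{Case 1}

As $D^*_G\T^n\subset D^*_F\T^n$ and $\sys(G)=2$, it suffices to treat $F=G$. In $f$-orthonormal coordinates on $\R^n$ and the dual coordinates on $(\R^n)^*$, we have $K\times K^*=\{|q|<1,\ |p|<1\}$. Setting $z=p+iq$ identifies $\omega_0$ with $\omega_\can$ and $B_R$ with $\{|q|^2+|p|^2<R^2\}$.

The function $\varphi(r)=\int_0^r\sqrt{R^2-t^2}\,\dd t$ is strictly increasing and concave on $[0,R]$, with $\varphi(R)=\pi R^2/4=1$. Hence
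\[
\psi(q):=q\int_0^1\sqrt{R^2-t^2|q|^2}\,\dd t,
\]
which equals $\varphi(|q|)\,q/|q|$ for $q\neq0$, is a smooth injection of $\{|q|<R\}$ into $\{|q|<1\}$. Its differential at $0$ is $R$ times the identity. At $q\neq0$, the differential multiplies the line $\R q$ by $\varphi'(|q|)$ and the hyperplane $q^\perp$ by $\varphi(|q|)/|q|\geq\varphi'(|q|)$. So $\dd\psi_q$ is always symmetric, with eigenvalues at least $\sqrt{R^2-|q|^2}$. For $(q,p)\in B_R$ this number exceeds $|p|$. Therefore the cotangent lift
\[
(q,p)\longmapsto\big(\psi(q),(\dd\psi_q)^{-\top}p\big)
\]
embeds $B_R$ symplectically in $K\times K^*$, and \eqref{incl} gives $c(D^*_F\T^n,\omega_\can)\geq\pi R^2=4$.

\subsubsection*{Case 2}

The product $K\times K^*$ is the open unit ball of the norm $\nu(q,p):=\max\{f(q),f^*(p)\}$. For $n=1$ and $f=|\cdot|$, the level $\{\nu=E\}$ is a square of perimeter $8E$, along whose sides the Hamiltonian flow of $\nu$ runs at unit speed. This example explains the constant in the next lemma.

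\begin{lemma}\label{period}
Let $N\colon\R^n\times(\R^n)^*\to\R$ be smooth, convex and $1$-Lipschitz with respect to $\nu$, with $N(0)=0$. If a Hamiltonian orbit of $N$ on the level $\{N=E\}$ has period $T>0$, then $T\geq8E$.
\end{lemma}

\begin{proof}
Let $z=(q,p)$ be the orbit, and denote the lengths of its two components by
\[
L:=\int_0^Tf(\dot q)\,\dd t,\qquad L^*:=\int_0^Tf^*(\dot p)\,\dd t.
\]
Hamilton's equations say that $\dd N_z(v,w)=w\cdot\dot q-\dot p\cdot v$. By the Lipschitz condition, this is at most $1$ for $(v,w)\in K\times K^*$. Taking the supremum gives $f(\dot q)+f^*(\dot p)\leq1$, whence
\begin{equation}\label{speed}
L+L^*\leq T.
\end{equation}
By convexity, we have at all times
\begin{equation}\label{convex}
E=N(z)-N(0)\leq\dd N_z(z)=p\cdot\dot q-\dot p\cdot q.
\end{equation}
Let $x$ and $y$ be points cutting the loop $q$ into two arcs of length $L/2$, and put $m=\frac12(x+y)$. Each $q(t)$ lies on one of these arcs, so
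\begin{equation}\label{mid}
f\big(q(t)-m\big)\leq\tfrac12\Big(f\big(q(t)-x\big)+f\big(q(t)-y\big)\Big)\leq\frac L4.
\end{equation}
Now integrate \eqref{convex} over a period. Integration by parts and $\int_0^T\dot p\,\dd t=0$, followed by \eqref{mid} and \eqref{speed}, yield
\[
ET\leq-2\int_0^T\dot p\cdot(q-m)\,\dd t\leq\frac{LL^*}{2}\leq\frac{(L+L^*)^2}{8}\leq\frac{T^2}{8}.\qedhere
\]
\end{proof}

Fix $\varepsilon\in(0,1)$ and a smooth probability density $\rho$ supported in $\{\nu\leq\varepsilon/2\}$. The convolution $\nu*\rho$ is smooth. Being an average of translates of $\nu$, it is convex, $1$-Lipschitz with respect to $\nu$, and within $\varepsilon/2$ of $\nu$. Hence $N:=\nu*\rho-(\nu*\rho)(0)$ satisfies the hypotheses of the lemma, and $N\geq\nu-\varepsilon$.

Choose a smooth function $\chi\colon\R\to[0,1)$ supported in an interval $[a,b]\subset(0,1-\varepsilon)$, and set
\[
H(z):=\int_0^{N(z)}8E\chi(E)\,\dd E,\qquad z\in K\times K^*.
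\]
This function is non-negative and vanishes near $0$. It equals its maximum $\int_0^18E\chi(E)\,\dd E$ outside the compact subset $\{\nu\leq b+\varepsilon\}$ of $K\times K^*$. Using \eqref{incl}, we extend it by this constant to $D^*_F\T^n$.

On $K\times K^*$ the Hamiltonian vector fields are related by $X_H=8N\chi(N)X_N$. A non-constant orbit of $H$ of period $\tau$ therefore lies on a level $\{N=E\}$ with $E>0$ and $\chi(E)>0$, and it reparametrizes an orbit of $N$ of period $8E\chi(E)\tau$. Lemma \ref{period} gives $\tau\geq1/\chi(E)>1$. So $H$ is admissible, and for $c\geq c_\hz$ we get
\[
c(D^*_F\T^n,\omega_\can)\geq c_\hz(D^*_F\T^n,\omega_\can)\geq\int_0^18E\chi(E)\,\dd E.
\]
As $\varepsilon\to0$ and $\chi\to1$ pointwise on $(0,1)$, the right-hand side tends to $4$. This completes the proof of Theorem \ref{main}.\qed

\begin{Remark}
The midpoint argument \eqref{mid} is folklore, and appears in this form in \cite[Section 3.4]{ABKS}. For the Euclidean statement see \cite{Nit,CK}. Lengths of closed characteristics with respect to a norm were used to bound capacities from below in \cite{GO,AK}. The idea that such bounds come from isoperimetric inequalities for the action is familiar from Clarke's dual principle \cite{Cla}; see \cite{Oga} for a recent application. The proof above does not invoke any of these results.
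\end{Remark}

\begin{thebibliography}{99}

\bibitem{ABKS}
A.~Akopyan, A.~Balitskiy, R.~Karasev, and A.~Sharipova.
\newblock Elementary approach to closed billiard trajectories in asymmetric normed spaces.
\newblock arXiv:1401.0442.

\bibitem{AK}
A.~Akopyan and R.~Karasev.
\newblock Estimating symplectic capacities from lengths of closed curves on the unit spheres.
\newblock arXiv:1801.00242.

\bibitem{AKO}
S.~Artstein-Avidan, R.~Karasev, and Y.~Ostrover.
\newblock From symplectic measurements to the Mahler conjecture.
\newblock {\em Duke Math. J.}, 163:2003--2022, 2014. arXiv:1303.4197.

\bibitem{AO}
S.~Artstein-Avidan and Y.~Ostrover.
\newblock Bounds for Minkowski billiard trajectories in convex bodies.
\newblock {\em Int. Math. Res. Not.}, 2014(1):165--193. arXiv:1111.2353.

\bibitem{BBZ}
G.~Benedetti, J.~Bimmermann, and K.~Zehmisch.
\newblock Symplectic capacities of disc cotangent bundles of flat tori.
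\newblock arXiv preprint, November 2023.

\bibitem{Bro}
F.~Bro\'ci\'c.
\newblock Riemannian distance and symplectic embeddings in cotangent bundle.
\newblock arXiv:2303.12752.

\bibitem{CK}
G.~D. Chakerian and M.~S. Klamkin.
\newblock Minimal covers for closed curves.
\newblock {\em Math. Mag.}, 46:55--61, 1973.

\bibitem{Cla}
F.~H. Clarke.
\newblock A classical variational principle for periodic Hamiltonian trajectories.
\newblock {\em Proc. Amer. Math. Soc.}, 76:186--188, 1979.

\bibitem{GO}
E.~D. Gluskin and Y.~Ostrover.
\newblock Asymptotic equivalence of symplectic capacities.
\newblock arXiv:1509.01797.

\bibitem{HZ}
H.~Hofer and E.~Zehnder.
\newblock {\em Symplectic Invariants and Hamiltonian Dynamics}.
\newblock Birkh\"auser, Basel, 1994.

\bibitem{Nit}
J.~C.~C. Nitsche.
\newblock The smallest sphere containing a rectifiable curve.
\newblock {\em Amer. Math. Monthly}, 78:881--882, 1971.

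\bibitem{Oga}
V.~Oganesyan.
\newblock The Ekeland--Hofer--Zehnder capacity of rotated $L_p$-ellipsoid.
\newblock arXiv:2609.37794.

\bibitem{OAI}
OpenAI.
\newblock Symplectic balls in symmetric polar products.
\newblock Preprint, September 2026, \url{https://github.com/openai/math}.

\end{thebibliography}

\end{document}
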